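\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\bsq}{\boldsymbol{q}}
\newcommand{\bsal}{\boldsymbol{\alpha}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\allowdisplaybreaks

\begin{document}

\title{An exact formula for the Sudler product of sines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q_n(\alpha)=\prod_{r=1}^{q_n}|2\sin\pi r\alpha|$, where $p_n/q_n$ is the $n$th convergent of $\alpha$. Grepstad and Neum\"uller proved that $Q_n(\alpha)$ approaches a periodic sequence when $\alpha$ is a quadratic irrational. We show that this limit relation comes from an identity: $Q_n(\alpha)$ equals its limit multiplied by $|\Phi(q_n\alpha-p_n)|$, where $\Phi$ is an explicit product of gamma functions. This gives a convergent expansion of the error and the optimal rate $\OO(1/q_n)$. The identity extends to every irrational $\alpha$. We also extend the convergence theorem from quadratic fields to real number fields of any degree.
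\end{abstract}

\centerline{\begin{minipage}{130mm}
{\em Keywords:} Sudler product, continued fraction, quadratic irrational, gamma function, rate of convergence, algebraic unit.\\
{\em MSC 2020:} 11J70, 41A60, 33B15, 11K50
\end{minipage}}

\section{Introduction}

The subject of this paper is the Sudler product
$$P_N(\alpha)=\prod_{r=1}^N|2\sin\pi r\alpha|$$
of an irrational number $\alpha$. It goes back to Erd\H{o}s and Szekeres \cite{ES} and Sudler \cite{Su}, and it plays a role in the theory of $q$-series \cite{Lu} and of quantum knot invariants \cite{AB1,BD}. Much of what is known about it rests on the subsequence
$$Q_n(\alpha):=P_{q_n}(\alpha),$$
where $p_n/q_n=[a_0;a_1,\ldots,a_n]$ are the convergents of $\alpha$. Verschueren and Mestel \cite{VM} showed that $Q_n(\omega)$ has a positive limit for the golden mean $\omega=(\sqrt5-1)/2$. Grepstad and Neum\"uller then treated all quadratic irrationals. (Their index $n$ differs from ours by one, which only relabels the constants.)

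\begin{thm}[{\cite[Theorem 1.2 and Corollary 1.3]{GN}}]\label{thm:GN}
If $\alpha=[a_0;a_1,\ldots,a_h,\overline{a_{h+1},\ldots,a_{h+\ell}}]$, then for $k=0,\ldots,\ell-1$ the limit $C_k=\lim_{m\to\infty}Q_{\ell m+k}(\alpha)$ exists and is positive.
\end{thm}

This theorem was extended to shifted products in \cite{ATZ,GNZ}, and Aistleitner and Borda \cite[Theorem 4]{AB1} gave an explicit rate of convergence. For badly approximable $\alpha$, Neum\"uller \cite{Ne} proved convergence along suitable subsequences, and Hauke \cite[Proposition 7]{Ha} approximated the shifted products by explicit finite products with relative error $\OO(q_n^{-2/3}\log^{2/3}q_n)$. This is the sharpest error term that we know of. For general $\alpha$, the size of $Q_n(\alpha)$ up to bounded factors is studied in \cite{Ne}, and the case of large partial quotients in \cite{AB2}.

Our main goal is to replace these approximations by an identity. Call a real number \emph{Diophantine} if it is irrational and not a Liouville number. For Diophantine $\beta$ and real $\alpha>\beta$, put $\delta=\alpha-\beta$ and $x_r=r\alpha-\lfloor r\beta\rfloor$, and define
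\begin{equation}\label{eq:Phi}
\Phi_{\alpha,\beta}(z):=\frac{(2\pi/\delta)^z}{\Gamma(1-z)}\prod_{r=1}^{\infty}\frac{\Gamma(x_r+z)}{(r\delta)^{2z}\,\Gamma(x_r-z)}.
\end{equation}
For $\alpha<\beta$, let $\Phi_{\alpha,\beta}(z):=\Phi_{-\alpha,-\beta}(-z)$. These functions are meromorphic and equal $1$ at the origin. For a quadratic irrational $\alpha$ with Galois conjugate $\alpha'$, we write $\Phi_\alpha:=\Phi_{\alpha,\alpha'}$ and $\kappa(\alpha):=\Phi_\alpha'(0)$. Throughout, $z_n:=q_n\alpha-p_n$.

\begin{thm}\label{thm:main}
Let $\alpha=[a_0;a_1,\ldots,a_h,\overline{a_{h+1},\ldots,a_{h+\ell}}]$. There are positive constants $C_0,\ldots,C_{\ell-1}$ such that
$$Q_n(\alpha)=C_k\,|\Phi_\alpha(z_n)|\qquad\text{for all } n\geq h \text{ with } n\equiv k \pmod{\ell}.$$
\end{thm}

Since $z_n\to0$, this contains Theorem \ref{thm:GN}. It also determines the error to all orders.

\begin{cor}\label{cor:rate}
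For large $n$, the quotient $Q_n(\alpha)/C_k$ is a convergent power series in $z_n$ whose coefficients do not depend on $k$. It begins
$$\frac{Q_n(\alpha)}{C_k}=1+\kappa(\alpha)z_n+\left(\frac{\kappa(\alpha)^2}{2}-\frac{\pi^2}{12}\right)z_n^2+\OO(q_n^{-3}).$$
Thus $|Q_n(\alpha)-C_k|\asymp q_n^{-1}$ if $\kappa(\alpha)\neq0$, and $|Q_n(\alpha)-C_k|\asymp q_n^{-2}$ otherwise.
\end{cor}

The first alternative occurs for every period and is the typical one, so the rate $\OO(q_n^{-1})$ is optimal. The height of $\alpha$ is the largest absolute value of a coefficient of its minimal polynomial over $\ZZ$.

\begin{thm}\label{thm:kappa}
\begin{enumerate}[label=(\alph*)]
\item For the golden mean, $\kappa(\omega)>0$.
\item For every quadratic irrational $\alpha\in(0,1)$, we have $\kappa(1/(a+\alpha))\sim-a\log a$ as the integer $a$ tends to infinity.
\item Of the $\asymp H^3$ real quadratic irrationals of height at most $H$, only $o(H^3)$ have $\kappa(\alpha)=0$.
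\end{enumerate}
\end{thm}

The identity does not require periodicity, or any other condition on $\alpha$. For real $\theta$ and Diophantine $\rho$, let
\begin{equation}\label{eq:G}
G(\theta,\rho;u):=2\pi(u+\theta)\prod_{t=1}^\infty\left(\left(1-\theta\,\frac{\{t\rho\}-\frac12}{t}\right)^2-\frac{(u+\theta/2)^2}{t^2}\right),
\end{equation}
and let $F(\theta,\rho):=|G(\theta,\rho;0)|$. Products of this form are the limit functions found in \cite{ATZ,GNZ,AB1} for quadratic irrationals, and truncated versions appear in \cite{Ha}.

\begin{thm}\label{thm:all}
Let $\alpha=[0;a_1,a_2,\ldots]$ be any irrational in $(0,1)$. Choose a Diophantine number $\beta=-[b_0;b_1,\ldots]<-1$, and put
$$\rho_n=[0;a_n,\ldots,a_1,b_0,b_1,\ldots],\qquad \theta_n=\frac{1}{[a_{n+1};a_{n+2},\ldots]+\rho_n}.$$
Then
$$Q_n(\alpha)=F(\theta_n,\rho_n)\,\Phi_{\alpha,\beta}(z_n)\qquad\text{for all } n\geq0.$$
In particular, if all $b_j$ equal $1$, then for $n\geq1$
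\begin{equation}\label{eq:uniform}
Q_n(\alpha)=F(\theta_n,\rho_n)\left(1+\OO(1/q_{n+1})\right),
\end{equation}
with an absolute implied constant.
\end{thm}

We give two applications. The first is the counterpart of Theorem \ref{thm:GN} for Hurwitz continued fractions. In the case of Euler's number, Neum\"uller \cite{Ne} showed that the three subsequences below tend to $\infty$, $0$ and $0$.

\begin{cor}\label{cor:hurwitz}
Suppose that $a_{\ell m+k}=f_k(m)$ for all large $m$, where $f_0,\ldots,f_{\ell-1}$ are polynomials, not all constant. Then there are $C_k>0$ and non-zero rationals $\nu_k$ such that $Q_{\ell m+k}(\alpha)\sim C_km^{\nu_k}$. In particular,
$$Q_{3m-1}(e)\sim2\sqrt m,\qquad Q_{3m}(e)\sim\frac{\pi}{\sqrt m},\qquad Q_{3m+1}(e)\sim\frac{\pi}{m}.$$
\end{cor}

\begin{cor}\label{cor:metric}
For almost every $\alpha$, the sequence $(Q_n(\alpha))_{n\geq0}$ has an asymptotic distribution. It is the law of $F(\theta,\rho)$ when $(\theta,\rho)$ is uniformly distributed in the region $0<\rho<1$, $0<\theta<1/(1+\rho)$.
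\end{cor}

Finally, Theorem \ref{thm:GN} is the degree two case of a statement about all real number fields. Let $1,\alpha_1,\ldots,\alpha_d$ be a $\QQ$-basis of a number field $K\subset\RR$, where $d\geq1$, and let $M$ be its $\ZZ$-span. Put $\bsal=(\alpha_1,\ldots,\alpha_d)$. For $\lambda\in M$, let $\bsr(\lambda)\in\ZZ^d$ be the unique vector with $\lambda-\bsr(\lambda)\cdot\bsal\in\ZZ$. By Dirichlet's unit theorem, there are $\varepsilon\in K$ with
\begin{equation}\label{eq:unit}
\varepsilon M=M\qquad\text{and}\qquad\Lambda:=\min_{\iota\neq\mathrm{id}}|\iota(\varepsilon)/\varepsilon|>1,
\end{equation}
where $\iota$ runs over the embeddings of $K$ in $\mathbb{C}$.

\begin{thm}\label{thm:fields}
Let $\varepsilon$ satisfy \eqref{eq:unit}, let $\mu_0,\ldots,\mu_d$ be a $\ZZ$-basis of $M$, and let
$$D_m=\Big\{\sum_{i=1}^du_i\,\bsr(\varepsilon^m\mu_i):0<u_i\leq1\Big\}.$$
There is a constant $C>0$ such that for every $c<1/2$, as $m\to\infty$,
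$$\prod_{\bsr\in D_m\cap\ZZ^d}|2\sin\pi(\bsr\cdot\bsal)|=C+\OO(\Lambda^{-cm}).$$
\end{thm}

To recover Theorem \ref{thm:GN}, take $d=1$, $\mu_0=z_{k-1}$, $\mu_1=z_k$ and $\varepsilon=z_{k+\ell}/z_k$ with $k\geq h$. Then $D_m=(0,q_{\ell m+k}]$ and $\Lambda^{m/2}\asymp q_{\ell m+k}$. By Corollary \ref{cor:rate} and Theorem \ref{thm:kappa}, the exponent $1/2$ can therefore not be increased in general.

We end the introduction with an outline. The proofs in \cite{VM,GN} compare $Q_n(\alpha)$ factor by factor with a rational sine product. We work instead with the zeros of the entire function $\prod_{r=1}^q2\sin\pi(r\alpha+w)$, which correspond to the lattice points in a vertical strip. Tilting this strip to slope $\beta$ gives the zeros of $G$. The two strips differ by a double cone and a translate of it, and the cone gives the zeros and poles of $\Phi$. This leads to a decomposition
$$\prod_{r=1}^q2\sin\pi(r\alpha+w)=\pm\,G(\theta,\rho;\sigma Yw)\,\frac{\Phi(w+q\alpha-p)}{\Phi(w)}.$$
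Functions attached to rational cones are classical. They include the double sine function of Shintani \cite{Sh}, and related reciprocity formulas for $q$-Pochhammer symbols are found in \cite{BD,Ko}. Here one edge of the cone is irrational, and for quadratic $\alpha$ it can be chosen invariant under the units.

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:functions} treats $G$ and $\Phi$. The decomposition is proved in Section \ref{sec:decomp}. Theorems \ref{thm:main} and \ref{thm:all} and their corollaries follow in Section \ref{sec:proofs}. Theorems \ref{thm:kappa} and \ref{thm:fields} are proved in Sections \ref{sec:kappa} and \ref{sec:fields}, and Section \ref{sec:remarks} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\ZZ$. The notation $f\ll g$ means $f=\OO(g)$, and $f\asymp g$ means $f\ll g\ll f$.
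\item The sawtooth function is $B(x)=\{x\}-1/2$ for $x\notin\ZZ$, and $B(x)=0$ for $x\in\ZZ$. We put
$$S_T(\rho)=\sum_{1\leq t\leq T}B(t\rho),\qquad W(\rho)=\sum_{t=1}^\infty\frac{B(t\rho)}{t}.$$
\item For $c>0$ and $A\geq1$, let $\DD(c,A)$ be the closed set of all $\rho\in\RR$ with $\|t\rho\|\geq ct^{-A}$ for every $t\in\NN$. The Diophantine numbers form the union of these sets. This union is invariant under $\mathrm{GL}_2(\ZZ)$, has full measure, and contains all real algebraic irrationals.
\item Euler's constant is $\gamma$, and $\psi=\Gamma'/\Gamma$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\psi(s+f)=\log s+\frac{f-1/2}{s}+\OO(|s|^{-2})
\end{equation}
uniformly for $0\leq f\leq1$, $|s|\geq1$ and $|\arg s|\leq3\pi/4$.
\end{itemize}

\subsection{Continued fraction expansions}
Our recursions start from $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(a_0,1)$. Let $\tau_n=[a_n;a_{n+1},\ldots]$. For $n\geq0$ we have the standard relations
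\begin{equation}\label{eq:cf}
q_np_{n-1}-q_{n-1}p_n=(-1)^n,\qquad z_{n-1}=-\tau_{n+1}z_n,
\end{equation}
\begin{equation}\label{eq:zn}
\frac1{2q_{n+1}}<(-1)^nz_n=\frac{1}{q_n\tau_{n+1}+q_{n-1}}<\frac1{q_{n+1}}.
\end{equation}
We also use Galois' theorem: if $\tau>1$ has a purely periodic expansion, then $-1<\tau'<0$.

\subsection{Sums of the sawtooth function}
The following is Ostrowski's classical estimate \cite{Os}, in a form that allows a small perturbation.

\begin{lem}\label{lem:ostrowski}
Let $\rho$ be irrational, with partial quotients $a_i$ and convergents $p_i/q_i$. If $j\geq0$ and $\tilde\rho\in\RR$ satisfy $|\tilde\rho-\rho|\leq q_j^{-2}$, then
$$S_T(\tilde\rho)\ll T/q_j+a_1+\cdots+a_j\qquad(T\geq1),$$
with an absolute implied constant.
\end{lem}
\begin{proof}
For $i\leq j$ we have $|\tilde\rho-p_i/q_i|\leq2q_i^{-2}$. Hence any $q_i$ consecutive multiples of $\tilde\rho$ arise, modulo $1$, from a set $\{x+l/q_i:0\leq l<q_i\}$ by moving each point by at most $2/q_i$. The sum of $B$ over that set is $B(q_ix)$. The move changes each term by at most $2/q_i$, except at the $\OO(1)$ points within $2/q_i$ of an integer. So every block of $q_i$ consecutive terms of $S_T(\tilde\rho)$ has sum $\OO(1)$. The greedy algorithm splits $\{1,\ldots,\lfloor T\rfloor\}$ into at most $T/q_j$ blocks of length $q_j$ and at most $a_{i+1}$ blocks of length $q_i$ for each $i<j$.
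\end{proof}

\begin{lem}\label{lem:saw}
\begin{enumerate}[label=(\alph*)]
\item We have $S_T(\rho)\ll T^{1-1/(2A)}$ uniformly for $\rho\in\DD(c,A)$. The series $W(\rho)$ converges uniformly on this set.
\item If $a_i(\rho)\leq L$ for all $i\geq1$, where $L\geq2$, then $W(\rho)\ll\log L$.
\item If $\rho$ is Diophantine, then
$$\sum_{t=1}^\infty B(t\rho)\left(\frac1{t+u}+\frac1{t-u}\right)\to0$$
as $|\im u|\to\infty$, uniformly for bounded $\re u$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:ostrowski} with $\tilde\rho=\rho$ and $q_j\leq\sqrt T<q_{j+1}$. Since $a_1+\cdots+a_j\leq q_j$, it gives $S_T(\rho)\ll T/q_j$.

In (a) we have $cq_j^{-A}<1/q_{j+1}<T^{-1/2}$. This gives the bound, and partial summation gives the convergence, with $W(\rho)=\int_1^\infty S_T(\rho)T^{-2}\,dT$. In (b) we have $q_j>\sqrt T/(L+1)$, so $S_T(\rho)\ll\min(T,L\sqrt T)$, and the integral is $\OO(\log L)$.

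For (c), let $\rho\in\DD(c,A)$ and let $y=|\im u|$ be large. Then $|t\pm u|\gg t+y$ for $t\geq0$. By partial summation and (a), the sum is
\[
\ll\int_0^\infty\frac{t^{1-1/(2A)}}{(t+y)^2}\,dt\ll y^{-1/(2A)}.\qedhere
\]
\end{proof}

\section{Properties of the functions $G$ and $\Phi$}\label{sec:functions}

For each of the two functions we need its zeros and poles, and its growth on vertical lines up to a factor $1+o(1)$.

\subsection{The function $G$}

\begin{lem}\label{lem:G}
Let $\theta$ be real and $\rho$ Diophantine. Then $G(u)=G(\theta,\rho;u)$ is entire of finite order and real on $\RR$. Its zeros, listed with multiplicity, are $-\theta$ and the numbers $t-\theta\{t\rho\}$ with $t\in\ZZ\setminus\{0\}$. For fixed real $x$,
\begin{equation}\label{eq:Ggrowth}
\log|G(x+iy)|=\pi|y|+o(1)\qquad(|y|\to\infty).
\end{equation}
\end{lem}
\begin{proof}
Write $B_t=B(t\rho)$. The $t$th factor in \eqref{eq:G} equals
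$$\left(1-\frac{u+\theta\{t\rho\}}{t}\right)\left(1+\frac{u+\theta\{-t\rho\}}{t}\right)
=e^{-2\theta B_t/t}\left(1+\OO\Big(\frac{1+|u|^2}{t^2}\Big)\right).$$
As $W(\rho)$ converges, the product converges locally uniformly, has the stated zeros, and satisfies $|G(u)|\leq e^{\OO(1+|u|)}$.

Let $u=x+iy$ and $U=u+\theta/2$. By Euler's product for the sine,
$$\frac{G(u)}{2\sin\pi U}=\frac{u+\theta}{U}\prod_{t=1}^\infty(1+e_t),\qquad e_t=\frac{-2\theta tB_t+\theta^2B_t^2}{t^2-U^2}.$$
For large $|y|$ we have $e_t\ll1/(t+|y|)$, and hence
$$\sum_{t=1}^\infty\log(1+e_t)=-\theta\sum_{t=1}^\infty B_t\left(\frac1{t+U}+\frac1{t-U}\right)+\OO(1/|y|).$$
This tends to $0$ by Lemma \ref{lem:saw}(c), which proves \eqref{eq:Ggrowth}.
\end{proof}

\subsection{The function $\Phi$}
Let $\beta$ be Diophantine and $\alpha>\beta$, and note that $x_r=r\delta+\{r\beta\}$. Let $X$ be the multiset of the numbers $x_r+j$ with integers $r\geq1$ and $j\geq0$. All of them exceed $\delta$. By \eqref{eq:stirling},
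\begin{equation}\label{eq:psiterm}
\psi(x_r)-\log(r\delta)=\frac{B(r\beta)}{r\delta}+\OO\big((r\delta)^{-2}\big)\qquad(r\delta\geq1).
\end{equation}
By Lemma \ref{lem:saw}(a), we may therefore define
\begin{equation}\label{eq:kappa}
\kappa(\alpha,\beta):=\log\frac{2\pi}{\delta}-\gamma+2\sum_{r=1}^\infty\big(\psi(x_r)-\log(r\delta)\big).
\end{equation}

\begin{lem}\label{lem:Phi}
The function $\Phi=\Phi_{\alpha,\beta}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is a quotient of entire functions of finite order which are real on $\RR$. Its zeros, listed with multiplicity, are the positive integers and the elements of $X$. Its poles are the elements of $-X$.
\item For $|z|<\min(1,\delta)$,
$$\log\Phi(z)=\kappa(\alpha,\beta)z+\frac12\log\frac{\sin\pi z}{\pi z}-\sum_{j=3,5,7,\ldots}\kappa_jz^j,$$
where $\kappa_j=\frac1j\big(\zeta(j)+2\sum_{x\in X}x^{-j}\big)>0$.
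\item For $\delta\geq3/2$ and $-1<z<1$, with an absolute implied constant,
$$\log\big(\Gamma(1-z)\Phi(z)\big)=z\left(\log\frac{2\pi}\delta+\frac{2W(\beta)}{\delta}+\OO(\delta^{-2})\right).$$
\item For fixed real $x$ and $z$,
$$\log\left|\frac{\Phi(x+z+iy)}{\Phi(x+iy)}\right|=\frac{\pi zy}{\delta}+o(1)\qquad(y\to+\infty).$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $E(z)=(1-z)e^{z+z^2/2}$. The Weierstrass product for $\Gamma$ gives
$$\frac{\Gamma(x+z)}{\Gamma(x-z)}=e^{2z\psi(x)}\prod_{j=0}^\infty\frac{E(z/(x+j))}{E(-z/(x+j))}\qquad(x>0).$$
Since $X$ has $\OO(T^2)$ elements up to $T$, the canonical product $\Pi(z)=\prod_{x\in X}E(z/x)$ is entire of finite order. Hence \eqref{eq:Phi} converges locally uniformly away from $-X$, and
\begin{equation}\label{eq:weier}
\Phi(z)=\frac{e^{(\kappa(\alpha,\beta)+\gamma)z}}{\Gamma(1-z)}\cdot\frac{\Pi(z)}{\Pi(-z)}.
\end{equation}
This proves (a). For (b), insert the series
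$$\log\frac{E(z)}{E(-z)}=-2\sum_{j=3,5,\ldots}\frac{z^j}{j},\qquad\log\Gamma(1-z)=\gamma z+\sum_{j\geq2}\frac{\zeta(j)}{j}z^j.$$
The even part of the second is $-\frac12\log(\sin(\pi z)/(\pi z))$, by the reflection formula.

In (c) we have $|z/x|\leq2/3$ for all $x\in X$. Therefore
$$\log\frac{\Pi(z)}{\Pi(-z)}\ll|z|^3\sum_{x\in X}x^{-3}\ll|z|^3\sum_{r\geq1}(r\delta)^{-2}\ll|z|\delta^{-2},$$
and the claim follows from \eqref{eq:psiterm}--\eqref{eq:weier}.

For (d), let $\re w$ be bounded and $y=\im w\to+\infty$. Logarithmic differentiation of \eqref{eq:Phi} gives
$$\frac{\Phi'}{\Phi}(w)=\log\frac{2\pi}\delta+\psi(1-w)+\sum_{r=1}^\infty\big(\psi(x_r+w)+\psi(x_r-w)-2\log(r\delta)\big).$$
Apply \eqref{eq:stirling} with $s=r\delta\pm w$ and $f=\{r\beta\}$, noting that $|s|\gg r+y$. The real part of the sum becomes
$$\sum_{r=1}^\infty\log\left|1-\frac{w^2}{r^2\delta^2}\right|+\re\sum_{r=1}^\infty B(r\beta)\left(\frac1{r\delta+w}+\frac1{r\delta-w}\right)+\OO(1/y).$$
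The second sum is $o(1)$ by Lemma \ref{lem:saw}(c). The first equals
$$\log\left|\frac{\sin(\pi w/\delta)}{\pi w/\delta}\right|=\frac{\pi y}{\delta}-\log\frac{2\pi y}{\delta}+o(1).$$
Since $\re\psi(1-w)=\log y+o(1)$, the logarithms cancel. We obtain $\re(\Phi'/\Phi)(w)=\pi y/\delta+o(1)$, uniformly for bounded $\re w$. Integration from $x+iy$ to $x+z+iy$ proves (d).
\end{proof}

\section{Decomposing the sine product}\label{sec:decomp}

We can now prove the central identity. The fraction $p/q$ in it need not be a convergent.

\begin{thm}\label{thm:identity}
Let $\alpha$ be irrational, and let $\beta\neq\alpha$ be Diophantine. Let $p,q,p^*,q^*$ be integers with $q\geq1$ and $\sigma:=qp^*-q^*p\in\{1,-1\}$. Put
$$z=q\alpha-p,\qquad Y=\frac{p-q\beta}{\alpha-\beta},\qquad\rho=\frac{p^*-q^*\beta}{p-q\beta},\qquad\theta=\sigma Yz.$$
If $Y>0$, then as meromorphic functions of $w$,
\begin{equation}\label{eq:identity}
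\prod_{r=1}^q2\sin\pi(r\alpha+w)=\pm\,G(\theta,\rho;\sigma Yw)\,\frac{\Phi_{\alpha,\beta}(w+z)}{\Phi_{\alpha,\beta}(w)}.
\end{equation}
In particular $P_q(\alpha)=F(\theta,\rho)\,|\Phi_{\alpha,\beta}(z)|$, and both factors are finite and positive.
\end{thm}
\begin{proof}
Changing the signs of $\alpha,\beta,p,p^*$ and $w$ changes those of $\sigma$ and $z$, and fixes $Y$, $\rho$ and $\theta$. So we may assume that $\delta=\alpha-\beta>0$. Note that $\rho$ is Diophantine. For $v=(r,s)\in\ZZ^2$, put
$$\xi(v)=r\alpha-s,\qquad\eta(v)=\frac{s-r\beta}{\delta}=r-\frac{\xi(v)}{\delta}.$$
The map $\xi$ is injective. The vectors $v_0=(q,p)$ and $v_1=(q^*,p^*)$ form a basis of $\ZZ^2$, with $\xi(v_0)=z$, $\eta(v_0)=Y$ and $\eta(v_1)=\rho Y$. Moreover,
\begin{equation}\label{eq:det}
q=Y+z/\delta\qquad\text{and}\qquad Y\xi(v)-z\eta(v)=rp-sq.
\end{equation}

We first compare zeros and poles. We will see that for each function in \eqref{eq:identity} they lie among the points $w=-\xi(v)$, and we compute the order at such a point. Write $[\,\cdot\,]$ for the indicator of a condition. For the left hand side, the order is clearly $[0<r\leq q]$.

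Next, let $v=tv_1+jv_0$. Then $\eta(v)=Y(t\rho+j)$ and $rp-sq=-\sigma t$, so \eqref{eq:det} gives
$$-\sigma Y\xi(v)=t-\theta(t\rho+j).$$
For each $t\in\ZZ$ there is exactly one $j$ with $0<\eta(v)\leq Y$. For this $j$, the number $t\rho+j$ equals $\{t\rho\}$ if $t\neq0$, and $1$ if $t=0$. By Lemma \ref{lem:G}, these $v$ account exactly for the zeros of $G(\theta,\rho;\sigma Yw)$. Its order at $-\xi(v)$ is thus $[0<\eta(v)\leq Y]$.

Finally, $X$ consists of the numbers $\xi(v)$ with $r\geq1$ and $s<r\beta$. By Lemma \ref{lem:Phi}(a), the poles of $\Phi$ are the points $-\xi(v)$ with $r>0$ and $\eta(v)\leq0$. Its zeros are the points $-\xi(v)$ with $r\leq0$ and $\eta(v)>0$, where $r=0$ gives the positive integers. So the order of $\Phi$ at $-\xi(v)$ is
$$\chi(v)=[\eta(v)>0]-[r>0],$$
and that of $\Phi(w+z)/\Phi(w)$ is
$$\chi(v-v_0)-\chi(v)=[0<r\leq q]-[0<\eta(v)\leq Y].$$
Hence the two sides of \eqref{eq:identity} have the same order at every point.

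By Hadamard's factorization theorem, their quotient is the exponential of a polynomial. As the quotient is real on $\RR$, it equals $\pm e^{f(w)}$ for a real polynomial $f$. Fix $x\in\RR$ and let $y\to+\infty$. By \eqref{eq:Ggrowth}, Lemma \ref{lem:Phi}(d) and \eqref{eq:det},
$$\re f(x+iy)=\pi qy-\pi Yy-\pi zy/\delta+o(1)=o(1).$$
The left hand side is a polynomial in $y$, so it vanishes identically. Taking $y=0$ gives $f(x)=0$, and \eqref{eq:identity} follows.

For the last claim, put $w=0$. The order of $\Phi$ at $z$ is $\chi(-v_0)=0$, and $P_q(\alpha)>0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:proofs}

We apply Theorem \ref{thm:identity} with $(p,q,p^*,q^*)=(p_n,q_n,p_{n-1},q_{n-1})$, so that $\sigma=(-1)^n$. Put $Y_n=(p_n-q_n\beta)/(\alpha-\beta)$. Direct calculation gives $Y_nz_{n-1}-z_nY_{n-1}=-\sigma$. By \eqref{eq:cf}, the parameters are therefore
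\begin{equation}\label{eq:param}
\rho=\frac{Y_{n-1}}{Y_n},\qquad\theta=Y_n|z_n|=\frac1{\tau_{n+1}+\rho}.
\end{equation}
In particular, the hypothesis $Y_n>0$ holds whenever $\rho>0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta=\alpha'$. Then $\rho=z_{n-1}'/z_n'=-\tau_{n+1}'$. For $n\geq h$ the expansion of $\tau_{n+1}$ is purely periodic, so $\rho>0$ by Galois' theorem. Thus $Q_n(\alpha)/|\Phi_\alpha(z_n)|$ equals the positive number
\begin{equation}\label{eq:Ck}
F\left(\frac1{\tau_{n+1}-\tau_{n+1}'},-\tau_{n+1}'\right).
\end{equation}
This depends only on $\tau_{n+1}$, and hence only on $n$ modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We have $Y_{-1}/Y_0=-1/\beta=\rho_0$, and $Y_n=a_nY_{n-1}+Y_{n-2}$ for $n\geq1$. By induction, the parameters in \eqref{eq:param} are $\rho_n$ and $\theta_n$. As $\delta>1$, Lemma \ref{lem:Phi}(b) shows that $\Phi_{\alpha,\beta}$ is positive on $(-1,1)$, and the identity follows.

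If all $b_j$ equal $1$, then $\beta=-1-\omega$ is fixed and $3/2<\delta<3$. Since $|z_n|<1/q_{n+1}\leq1/2$ for $n\geq1$, Lemma \ref{lem:Phi}(c) gives \eqref{eq:uniform}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:rate}}
Apply Lemma \ref{lem:Phi}(b) to $(\alpha,\alpha')$ or to $(-\alpha,-\alpha')$. In either case $\Phi_\alpha$ is holomorphic near $0$, and
$$\log\Phi_\alpha(z)=\kappa(\alpha)z-\frac{\pi^2}{12}z^2+\OO(|z|^3).$$
By \eqref{eq:zn} we have $|z_n|\asymp1/q_n$, so the corollary follows from Theorem \ref{thm:main}.\qed

\begin{rem*}
The same rate holds for the shifted products of \cite{ATZ,GNZ,AB1}. Put $w=(-1)^nu/q_n$ in \eqref{eq:identity} and use $Y_n/q_n=1+\OO(q_n^{-2})$. With $\theta$ and $\rho$ the arguments in \eqref{eq:Ck}, we get, uniformly for bounded real $u$,
$$\prod_{r=1}^{q_n}\left|2\sin\pi\Big(r\alpha+\frac{(-1)^nu}{q_n}\Big)\right|=|G(\theta,\rho;u)|\,\big(1+\kappa(\alpha)z_n\big)+\OO(q_n^{-2}).$$
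\end{rem*}

\subsection{Proof of Corollary \ref{cor:hurwitz}}
We may assume that $\alpha\in(0,1)$. Fix $k$, and let $n=\ell m+k$ with $m$ large. Let $j\leq n$ be the last index, and $J>n$ the first, at which the partial quotient is given by a non-constant polynomial. Then $a_j,a_J\gg m$, while the string $a_{j+1},\ldots,a_{J-1}$ and the difference $i=n-j$ do not depend on $m$. Put
$$\tilde\alpha=[0;a_{j+1},a_{j+2},\ldots],\qquad\tilde\beta=-[a_j;a_{j-1},\ldots,a_1,1,1,\ldots].$$
Let $p/q$ be the $i$th convergent of $\tilde\alpha$, which is independent of $m$, and let $z=q\tilde\alpha-p$. By \eqref{eq:uniform} for $\alpha$, and by Theorem \ref{thm:all} for the pair $(\tilde\alpha,\tilde\beta)$,
$$Q_n(\alpha)\sim F(\theta_n,\rho_n)=\frac{P_{q-1}(\tilde\alpha)\,|2\sin\pi z|}{\Phi_{\tilde\alpha,\tilde\beta}(z)}.$$
Here $\tilde\alpha-\tilde\beta=a_j+\OO(1)$, and $W(\tilde\beta)=-W(-\tilde\beta)\ll\log m$ by Lemma \ref{lem:saw}(b). Lemma \ref{lem:Phi}(c) and the reflection formula now give
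\begin{equation}\label{eq:hurwitz}
Q_n(\alpha)\sim\frac{2\pi P_{q-1}(\tilde\alpha)}{|\Gamma(z)|}\left(\frac{a_j}{2\pi}\right)^z.
\end{equation}
We have $\tilde\alpha=x+\OO(1/m)$, where $x=[0;a_{j+1},\ldots,a_{J-1}]$ is a fixed rational with denominator at least $q$. Hence $P_{q-1}(\tilde\alpha)\to P_{q-1}(x)>0$.

If $J>n+1$, then $z=z^*+\OO(1/m)$ with the non-zero rational $z^*=qx-p$, and $-1/2\leq z^*\leq1$ by \eqref{eq:zn}. So $Q_n(\alpha)$ is asymptotic to a positive multiple of $a_j^{z^*}$. If $J=n+1$, then $x=p/q$, $P_{q-1}(x)=q$ and $|z|\sim1/(qa_J)$, so $Q_n(\alpha)\sim2\pi/a_J$. This proves the first claim.

For $e=[2;1,2,1,1,4,1,1,6,\ldots]$ we have $j=3m-1$, $a_j=2m$, $J=3m+2$ and $x=1/2$. The indices $n=3m-1$ and $n=3m$ give $q=1$, with $z^*=1/2$ and $z^*=-1/2$ respectively. Inserting $\Gamma(1/2)=\sqrt\pi$ and $|\Gamma(-1/2)|=2\sqrt\pi$ in \eqref{eq:hurwitz} gives the first two formulas. The third is the case $J=n+1$.\qed

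\subsection{Proof of Corollary \ref{cor:metric}}
We use the method of Bosma, Jager and Wiedijk \cite{BJW}. The map
$$(x,\rho)\mapsto\left(\{1/x\},\frac1{\lfloor1/x\rfloor+\rho}\right)$$
of the unit square preserves the probability measure $dx\,d\rho/((1+x\rho)^2\log2)$ and is ergodic \cite{Na}. The substitution $\theta=x/(1+x\rho)$ turns this measure into the uniform measure on the stated region. The $n$th iterate of $(\alpha,-1/\beta)$ is $(1/\tau_{n+1},\rho_n)$, which corresponds to $(\theta_n,\rho_n)$. By Birkhoff's theorem, $F(\theta_n,\rho_n)$ has the stated distribution for almost every pair $(\alpha,\beta)$. Almost every $\beta$ is Diophantine, and then $Q_n(\alpha)/F(\theta_n,\rho_n)\to1$ by Theorem \ref{thm:all}. Fubini's theorem completes the proof.\qed

\section{Proof of Theorem \ref{thm:kappa}}\label{sec:kappa}

By Lemma \ref{lem:Phi}(b), we have $\kappa(\alpha)=\kappa(\alpha,\alpha')$ if $\alpha>\alpha'$. Also $\kappa(-\alpha)=-\kappa(\alpha)$.

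\subsection{The golden mean}
For $\omega=[0;\overline1]$ we have $q_0=q_1=1$, $z_0=\omega$, $z_1=-\omega^2$ and $\delta=\sqrt5$. Theorem \ref{thm:main} thus gives $\Phi_\omega(\omega)=\Phi_\omega(-\omega^2)$. Insert Lemma \ref{lem:Phi}(b) on both sides. As $\omega+\omega^2=1$, the sines cancel, and we obtain
$$\kappa(\omega)=\frac12\log\frac1\omega+\sum_{j=3,5,\ldots}\kappa_j(\omega^j+\omega^{2j})>0.$$
This proves (a).

\subsection{A prescribed period}
Let $\tilde\alpha=1/(a+\alpha)=[0;a,a_1,a_2,\ldots]$. By \eqref{eq:cf}, $z_{n+1}(\tilde\alpha)=-\tilde\alpha z_n$. Put $\tilde\beta=-[1;\overline1]$ and $\beta=-[a;\overline1]$. For large $n$,
$$\frac{\Phi_{\tilde\alpha}(-\tilde\alpha z_n)}{\Phi_\alpha(z_n)}=\frac{Q_{n+1}(\tilde\alpha)}{Q_n(\alpha)}=\frac{\Phi_{\tilde\alpha,\tilde\beta}(-\tilde\alpha z_n)}{\Phi_{\alpha,\beta}(z_n)}.$$
The first equality comes from Theorem \ref{thm:main} and \eqref{eq:Ck}, and the second from Theorem \ref{thm:all}. In both, the values of $F$ cancel. Take logarithms, divide by $-z_n$ and let $n\to\infty$. This gives
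$$\tilde\alpha\,\kappa(\tilde\alpha)+\kappa(\alpha)=\tilde\alpha\,\kappa(\tilde\alpha,\tilde\beta)+\kappa(\alpha,\beta).$$
Since $W(\beta)=W(\tilde\beta)$ does not depend on $a$, the right hand side is $-\log a+\OO(1)$ by \eqref{eq:psiterm} and \eqref{eq:kappa}. As $\tilde\alpha\sim1/a$, this proves (b).

\subsection{Counting the exceptions}
By symmetry, it suffices to count the irreducible polynomials $c_2x^2+c_1x+c_0$ with integer coefficients in $[-H,H]$ and real roots $\alpha>\beta$ such that $\kappa(\alpha,\beta)=0$. Fix $L>1$ and $0<c<1$, and let
$$E_L=\{(\alpha,\beta)\in[-L,L]^2:\alpha-\beta\geq1/L\}.$$

Suppose first that $(\alpha,\beta)\notin E_L$. If a root exceeds $L$ in absolute value, then $|c_2|\leq2H/L$. Otherwise $0<c_1^2-4c_0c_2<c_2^2/L^2$, which leaves at most $1+H/L^2$ values of $c_0$ for given $c_1,c_2$. So there are $\OO(H^3/L+H^2)$ such polynomials.

Suppose next that $(\alpha,\beta)\in E_L$ but $\beta\notin\DD(c,4)$. Then $|t\beta-s|<ct^{-4}$ for some integers $t\geq1$ and $s$, where $|s|\leq2Lt$. It follows that
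$$1\leq|c_2s^2+c_1st+c_0t^2|=|c_2|\,|t\alpha-s|\,|t\beta-s|\leq3cLHt^{-3}.$$
Hence $t\leq(3LH)^{1/3}$, and for given $t,s,c_1,c_2$ there are at most $1+6cLHt^{-5}$ values of $c_0$. Summing, we find $\OO_L(H^{8/3}+cH^3)$ such polynomials.

The remaining pairs of roots lie in
$$Z=\{(\alpha,\beta)\in E_L:\beta\in\DD(c,4),\ \kappa(\alpha,\beta)=0\}.$$
On the compact set $E_L\cap(\RR\times\DD(c,4))$ each term of \eqref{eq:kappa} is continuous, because $\beta$ is irrational there. The series converges uniformly by \eqref{eq:psiterm} and Lemma \ref{lem:saw}(a). Hence $Z$ is compact. For fixed $\beta$, \eqref{eq:stirling} shows that \eqref{eq:kappa} is holomorphic in $\delta$ for $\re\delta>0$ and tends to $-\infty$ as $\delta\to+\infty$. It therefore has finitely many zeros in $[1/L,2L]$, and $Z$ is a null set by Fubini's theorem. Consequently
$$\{\lambda(1,-\alpha-\beta,\alpha\beta):|\lambda|\leq1,\ (\alpha,\beta)\in Z\}\subset\RR^3$$
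is a compact null set. It has Jordan content zero, and so contains only $o(H^3)$ of the points $(c_2,c_1,c_0)/H$.

Letting first $H\to\infty$, then $c\to0$ and finally $L\to\infty$ proves (c).\qed

\section{Proof of Theorem \ref{thm:fields}}\label{sec:fields}

Let $R_m$ denote the product in the theorem, and let $m$ be large. We first write $R_m$ as a product over a single integer variable, and then pass to the limit. The parametrization in the first step is the one known from cut-and-project sets and bounded remainder parallelotopes \cite{DO,GL}.

\subsection{Decomposition of $R_m$}
Let $\mu_0^*,\ldots,\mu_d^*$ be the basis of $K$ dual to $\mu_0,\ldots,\mu_d$ under the trace form. Since $\varepsilon^{-m}\in M$, we have
\begin{equation}\label{eq:one}
1=\sum_{i=0}^dn_i\varepsilon^m\mu_i,\qquad n_i=\Tr(\varepsilon^{-m}\mu_i^*)=\varepsilon^{-m}\big(\mu_i^*+\OO(\Lambda^{-m})\big)\in\ZZ.
\end{equation}
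In particular $N:=|n_0|$ is non-zero and $\log N\ll m$. For $1\leq i\leq d$, put
$$\theta_{mi}=n_0\varepsilon^m\mu_i,\qquad\rho_{mi}=-n_i/n_0,\qquad\theta_{\infty i}=\mu_0^*\mu_i,\qquad\rho_{\infty i}=-\mu_i^*/\mu_0^*.$$
The numbers $\rho_{\infty i}$ are real algebraic irrationals, and
\begin{equation}\label{eq:close}
\theta_{mi}=\theta_{\infty i}+\OO(\Lambda^{-m}),\qquad\rho_{mi}=\rho_{\infty i}+\OO(\Lambda^{-m}).
\end{equation}
Let $\langle x\rangle$ be the number in $(0,1]$ congruent to $x$ modulo $1$. For finite $m$ and for $m=\infty$, define
$$f_m(t)=\sum_{i=1}^d\theta_{mi}\langle t\rho_{mi}\rangle,\qquad g_m(t)=\left(1+\frac{f_m(t)}t\right)\left(1-\frac{f_m(-t)}{t}\right).$$

\begin{lem}\label{lem:Rm}
For large $m$ we have $R_m=2\pi|f_m(0)|\prod_{t=1}^\infty|g_m(t)|$. Moreover, $f_\infty(0)\neq0$ and $g_\infty(t)\neq0$ for all $t\in\NN$.
\end{lem}
\begin{proof}
The vectors $\bsq_i=\bsr(\varepsilon^m\mu_i)$, $0\leq i\leq d$, generate $\ZZ^d$. Since $\bsr(1)=0$, \eqref{eq:one} gives $\bsq_0=\sum_{i=1}^d\rho_{mi}\bsq_i$. Thus $\bsq_1,\ldots,\bsq_d$ is a basis of $\RR^d$. Every $\lambda\in M$ is uniquely of the form $\varepsilon^m(t\mu_0+\sum_{i=1}^dj_i\mu_i)$ with integers $t,j_i$. By \eqref{eq:one},
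\begin{equation}\label{eq:lambda}
\bsr(\lambda)=\sum_{i=1}^d(t\rho_{mi}+j_i)\bsq_i,\qquad n_0\lambda=t+\sum_{i=1}^d\theta_{mi}(t\rho_{mi}+j_i).
\end{equation}
For each $t$ there is therefore exactly one $\lambda$ with $\bsr(\lambda)\in D_m$, namely $\lambda=(t+f_m(t))/n_0$. The function $f_m$ has period $N$, and adding $n_0$ to $t$ adds $1$ to $\lambda$. Hence
$$R_m=\prod_{t=0}^{N-1}\left|2\sin\frac{\pi(t+f_m(t))}{N}\right|.$$
For $0<t<N$, Euler's product gives
$$\frac{\sin(\pi(t+f)/N)}{\sin(\pi t/N)}=\lim_{J\to\infty}\prod_{|j|\leq J}\left(1+\frac f{t+jN}\right),$$
and for $t=0$ it gives
$$2\sin\frac{\pi f}N=\frac{2\pi f}N\lim_{J\to\infty}\prod_{0<|j|\leq J}\left(1+\frac f{jN}\right).$$
Multiply these formulas with $f=f_m(t)$, and use $\prod_{t=1}^{N-1}2\sin(\pi t/N)=N$. The indices $t+jN$ fill a range that is symmetric about $0$ apart from $N-1$ factors, which tend to $1$ as $J\to\infty$. This proves the formula for $R_m$.

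Now fix $t$ and the $j_i$, and let $m\to\infty$ in the second equation of \eqref{eq:lambda}. We get
$$\mu_0^*\Big(t\mu_0+\sum_{i=1}^dj_i\mu_i\Big)=t+\sum_{i=1}^d\theta_{\infty i}(t\rho_{\infty i}+j_i).$$
Choose $j_i=\langle t\rho_{\infty i}\rangle-t\rho_{\infty i}$, which equals $1$ if $t=0$. The left hand side is then non-zero, and the right hand side is $t+f_\infty(t)$. This proves the second claim.
\end{proof}

\subsection{Convergence of $R_m$}
The functions $f_m$ are uniformly bounded, and $\langle x\rangle-\langle-x\rangle=2B(x)$. For large $t$ we thus have
\begin{equation}\label{eq:logg}
\log g_m(t)=2\sum_{i=1}^d\theta_{mi}\frac{B(t\rho_{mi})}{t}+\OO(t^{-2}),
\end{equation}
uniformly in $m$, including $m=\infty$. By Lemmas \ref{lem:saw}(a) and \ref{lem:Rm}, the product
$$C:=2\pi|f_\infty(0)|\prod_{t=1}^\infty|g_\infty(t)|$$
converges to a positive number.

Fix a small $\eta>0$, and put $U=\Lambda^{m/2}$ and $T=U^{1-\eta}$. Roth's theorem \cite{Ro} gives
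\begin{equation}\label{eq:roth}
\|t\rho_{\infty i}\|\gg t^{-1-\eta}\qquad(t\in\NN).
\end{equation}
We compare the factors of $R_m$ and $C$ separately for $t\leq T$ and $t>T$.

For $1\leq t\leq T$ we have $t|\rho_{mi}-\rho_{\infty i}|\ll U^{-1-\eta}$, whereas $\|t\rho_{\infty i}\|\gg U^{-1}$. So no integer lies in the closed interval between $t\rho_{mi}$ and $t\rho_{\infty i}$. By \eqref{eq:close}, it follows that $f_m(\pm t)-f_\infty(\pm t)\ll tU^{-2}$, and hence $g_m(t)-g_\infty(t)\ll U^{-2}$. Also $f_m(0)-f_\infty(0)\ll U^{-2}$. Since $\inf_t|g_\infty(t)|>0$, these factors contribute $\OO(TU^{-2})=\OO(U^{-1})$ to $\log(R_m/C)$.

For the tail, fix $i$, and let $a_j$ and $q_j$ refer to $\rho_{\infty i}$. Choose $j$ with $q_j\leq T<q_{j+1}$. By \eqref{eq:roth} we have $q_{l+1}\ll q_l^{1+\eta}$ for all $l$. Therefore $q_j\gg T^{1-\eta}$ and $a_1+\cdots+a_j\ll T^\eta\log T$. Let $\tilde\rho$ be either $\rho_{mi}$ or $\rho_{\infty i}$. Then $|\tilde\rho-\rho_{\infty i}|\leq q_j^{-2}$, and Lemma \ref{lem:ostrowski} gives
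$$S_t(\tilde\rho)\ll t\,T^{2\eta-1}\qquad(t\geq T).$$
For $t\geq V:=(NT)^4$ we also have $S_t(\tilde\rho)\ll t^{3/4}$. For $\rho_{\infty i}$ this is Lemma \ref{lem:saw}(a) with $A=2$. For $\rho_{mi}$ it holds because $B(t\rho_{mi})$ is odd and $N$-periodic in $t$, so that $|S_t(\rho_{mi})|\leq N$. Partial summation now yields
$$\sum_{t>T}\frac{B(t\tilde\rho)}t=-\frac{S_T(\tilde\rho)}T+\int_T^\infty\frac{S_t(\tilde\rho)}{t^2}\,dt\ll T^{2\eta-1}\log V+V^{-1/4}\ll U^{4\eta-1}.$$
By \eqref{eq:logg}, the factors with $t>T$ contribute $\OO(U^{4\eta-1})$ to each of $\log R_m$ and $\log C$. Altogether $\log(R_m/C)\ll\Lambda^{-(1/2-2\eta)m}$. As $\eta$ is arbitrary, the theorem follows.\qed

\section{Concluding remarks}\label{sec:remarks}

Corollary \ref{cor:rate} gives the exact order of the error for every quadratic irrational in terms of the single number $\kappa(\alpha)$, for which \eqref{eq:kappa} is an explicit series. We have not proved that $\kappa(\alpha)$ is never zero. Theorem \ref{thm:kappa} shows only that quadratic irrationals with the faster rate $q_n^{-2}$, if there are any, have density zero. We know of no such number, and excluding them appears to be a transcendence problem.

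For fields of degree at least three, Theorem \ref{thm:fields} gives convergence with a rate, but no exact formula of the kind in Theorem \ref{thm:main}. We do not know whether its exponent $1/2$ is sharp in those degrees.

\begin{thebibliography}{99}
\bibitem{AB1} C.~Aistleitner and B.~Borda, \emph{Quantum invariants of hyperbolic knots and extreme values of trigonometric products}, Math. Z. \textbf{302} (2022), 759--782.
\bibitem{AB2} C.~Aistleitner and B.~Borda, \emph{Maximizing Sudler products via Ostrowski expansions and cotangent sums}, Algebra Number Theory \textbf{17} (2023), 667--717.
\bibitem{ATZ} C.~Aistleitner, N.~Technau and A.~Zafeiropoulos, \emph{On the order of magnitude of Sudler products}, Amer. J. Math. \textbf{145} (2023), 721--764.
\bibitem{BD} S.~Bettin and S.~Drappeau, \emph{Modularity and value distribution of quantum invariants of hyperbolic knots}, Math. Ann. \textbf{382} (2022), 1631--1679.
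\bibitem{BJW} W.~Bosma, H.~Jager and F.~Wiedijk, \emph{Some metrical observations on the approximation by continued fractions}, Indag. Math. \textbf{45} (1983), 281--299.
\bibitem{DO} M.~Duneau and C.~Oguey, \emph{Displacive transformations and quasicrystalline symmetries}, J. Physique \textbf{51} (1990), 5--19.
\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, \emph{On the product $\prod_{k=1}^n(1-z^{a_k})$}, Acad. Serbe Sci. Publ. Inst. Math. \textbf{13} (1959), 29--34.
\bibitem{GL} S.~Grepstad and N.~Lev, \emph{Sets of bounded discrepancy for multi-dimensional irrational rotation}, Geom. Funct. Anal. \textbf{25} (2015), 87--133.
\bibitem{GN} S.~Grepstad and M.~Neum\"uller, \emph{Asymptotic behaviour of the Sudler product of sines for quadratic irrationals}, J. Math. Anal. Appl. \textbf{465} (2018), 928--960; arXiv:1801.09416.
\bibitem{GNZ} S.~Grepstad, M.~Neum\"uller and A.~Zafeiropoulos, \emph{On the order of magnitude of Sudler products II}, arXiv:2109.04342.
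\bibitem{Ha} M.~Hauke, \emph{On the asymptotic behaviour of Sudler products for badly approximable numbers}, J. Math. Anal. Appl. \textbf{531} (2024).
\bibitem{Ko} G.~S.~Kopp, \emph{The Shintani--Faddeev modular cocycle: Stark units from $q$-Pochhammer ratios}, arXiv:2411.06763.
\bibitem{Lu} D.~S.~Lubinsky, \emph{The size of $(q;q)_n$ for $q$ on the unit circle}, J. Number Theory \textbf{76} (1999), 217--247.
\bibitem{Na} H.~Nakada, \emph{Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. \textbf{4} (1981), 399--426.
\bibitem{Ne} M.~Neum\"uller, \emph{On the asymptotic behavior of Sudler products along subsequences}, arXiv:2103.14307.
\bibitem{Os} A.~Ostrowski, \emph{Bemerkungen zur Theorie der Diophantischen Approximationen}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 77--98.
\bibitem{Ro} K.~F.~Roth, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{2} (1955), 1--20.
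\bibitem{Sh} T.~Shintani, \emph{On a Kronecker limit formula for real quadratic fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 167--199.
\bibitem{Su} C.~Sudler Jr., \emph{An estimate for a restricted partition function}, Quart. J. Math. Oxford Ser. \textbf{15} (1964), 1--10.
\bibitem{VM} P.~Verschueren and B.~Mestel, \emph{Growth of the Sudler product of sines at the golden rotation number}, J. Math. Anal. Appl. \textbf{433} (2016), 200--226.
\end{thebibliography}

\end{document}
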